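\documentclass{amsart}
\usepackage{amssymb}
\usepackage[mathcal]{euscript}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\wb}[1]{\overline{#1}}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Fine gradings on the Albert algebra via the spin module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the classification of fine abelian group gradings
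on the Albert algebra over an algebraically closed field of characteristic
different from $2$. Three of the gradings are found by a dimension count in
the spin module attached to a primitive idempotent, and the uniqueness of the
fourth is deduced from the same result.
\end{abstract}

\maketitle

\section{Introduction}

Every abelian group grading on a finite-dimensional algebra is a coarsening of
a fine one, so the fine gradings are the first to be classified. For the Albert
algebra, over an algebraically closed field of characteristic different from
$2$, there are four of them, with universal groups $\ZZ^4$, $\ZZ_2^5$,
$\ZZ\times\ZZ_2^3$ and $\ZZ_3^3$, the last one being absent in characteristic
$3$. This list also governs the gradings on the simple Lie algebra of type
$F_4$.

In characteristic $0$ the list was obtained by Draper and Mart\'{\i}n
\cite{DM} with the help of a computer. Later proofs are due to Draper
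\cite{Draper}, to Elduque \cite{ElduqueRoots}, who uses gradings by root systems
and nontoral elementary abelian subgroups, and to Yu \cite{Yu}, who uses
centralizers in compact Lie groups and his classification of abelian subgroups
of the classical groups. The theorem for all characteristics other than $2$ is
due to Elduque and Kochetov \cite[Theorem 7.1]{EK}; see also
\cite[Chapter 5]{EKbook}. They show that the identity component is a semisimple
Jordan algebra and treat its three possible degrees separately. Their proof
relies on triality and on the earlier classifications of gradings on Cayley
algebras \cite{ElduqueOct} and on symmetric composition algebras
\cite{ElduqueSym}.

The aim of this note is to prove the theorem of Elduque and Kochetov, in the
same generality, without these tools. We use only textbook facts about the
ungraded Albert algebra and about quadratic forms; no classification of
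gradings or of subgroups is quoted, and no product of octonions is computed.
A primitive idempotent determines a quadratic space of dimension $9$ and a
module of dimension $16$ over its Clifford algebra. If the idempotent is
homogeneous, both are graded. The quadratic space then splits into $r$
hyperbolic planes and $9-2r$ lines, whose degrees are distinct and generate an
elementary $2$-group $H$, and the module forces
\[
9-2r\le |H|\le 2^{4-r}.
\]
The solutions $r=4,0,1$ give the first three gradings. If no primitive
idempotent is homogeneous, the grading group is $\ZZ_3^3$. Factoring out one
copy of $\ZZ_3$ brings us back to the case $r=4$, and the rest of the grading is
given by a single automorphism, which is unique up to conjugation.

Several ideas come from earlier work. The inequality above is a graded version
of Yu's bound for finite abelian subgroups of spin groups \cite[Lemma 2.1]{Yu},
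and the parity condition used for $r=0$ is the self-orthogonality in Wood's
correspondence between abelian subgroups of spin groups and binary codes
\cite{Wood}. Graded Clifford algebras are used to study spin modules in
\cite{EKmodules}. From \cite{EK} we take the idea of exploiting the homogeneity
of the trace, for which we give a different proof, and the argument of
Lemma~\ref{le:support}; the nine-dimensional space also appears in one of the
cases there. Our last step is the standard argument that the lifts of a Weyl
group element without fixed vectors are conjugate under the torus.

Section~\ref{se:gradings} fixes the terminology. Section~\ref{se:Albert} lists
the facts we need about the Albert algebra and shows that its trace and norm
are homogeneous. The four gradings are constructed in
Section~\ref{se:construction}, and the classification
(Theorem~\ref{th:main}) is proved in Section~\ref{se:classification}.
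References to \cite{EK} follow the numbering of its arXiv version.

\section{Gradings}\label{se:gradings}

Throughout, $\FF$ is an algebraically closed field with $\chr\FF\ne2$. Grading
groups are abelian and, unless stated otherwise, multiplicative with identity
$e$.

A \emph{$G$-grading} on a finite-dimensional unital algebra $\cA$ is a
decomposition $\Gamma:\cA=\bigoplus_{g\in G}\cA_g$ with
$\cA_g\cA_h\subset\cA_{gh}$. The unit and every nonzero homogeneous idempotent
have degree $e$. The \emph{support} is the set of $g$ with $\cA_g\neq0$, and the
\emph{type} is $(n_1,n_2,\ldots)$, where $n_i$ counts the components of
dimension $i$. Two gradings are \emph{equivalent} if an automorphism carries the
components of one onto those of the other, and \emph{isomorphic} if it also
preserves degrees. If each component of $\Gamma$ lies in a component of
$\Gamma'$, then $\Gamma$ is a \emph{refinement} of $\Gamma'$, and $\Gamma'$ is a
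\emph{coarsening} of $\Gamma$. A grading with no proper refinement is
\emph{fine}.

Applying a homomorphism $G\to G'$ to the degrees gives the \emph{induced}
$G'$-grading. Every grading can be realized over its \emph{universal group},
which is characterized by two properties: the support generates it, and every
coarsening is induced by a homomorphism from it. An automorphism that permutes
the components induces an automorphism of the universal group.

A character $\mu\colon G\to\FF^\times$ defines an automorphism $t_\mu$, acting on
$\cA_g$ as $\mu(g)$. If $G$ is the universal group, then every automorphism that
is scalar on each component has this form, because its eigenspaces form a
coarsening graded by $\FF^\times$.

\section{The Albert algebra}\label{se:Albert}

From now on $\cA$ is the Albert algebra, that is, the Jordan algebra of
Hermitian $3\times3$ matrices over the Cayley algebra $\cC$. Let $E_1,E_2,E_3$
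be the diagonal matrix units. Then
\[
\cA=\FF E_1\oplus\FF E_2\oplus\FF E_3\oplus\cP_1\oplus\cP_2\oplus\cP_3,
\]
where $\cP_i=\{X\mid E_jX=\frac12X\text{ for both }j\ne i\}$ has dimension $8$.
Write $U_XY=2X(XY)-X^2Y$. The following facts are standard
\cite[Chapters I, III, VI, IX]{Jacobson}.

\begin{enumerate}
\item[(A1)] $\cA$ is power-associative, and every $X$ satisfies
\begin{equation}\label{eq:cubic}
X^3-T(X)X^2+S(X)X-N(X)1=0,
\end{equation}
where the trace $T$ is linear, $S(X)=\frac12(T(X)^2-T(X^2))$, and the norm $N$
is a cubic form. The trace is invariant under automorphisms and vanishes on
nilpotent elements, and $T(1)=3$. The \emph{trace form} $T(XY)$ is
nondegenerate, and $T((XY)Z)$ is symmetric in $X,Y,Z$.

\item[(A2)] If $X$ is invertible, meaning that $XY=1$ and $X^2Y=X$ for some $Y$,
then $U_X$ is bijective and $N(X)\ne0$. If $X^2=1$, then $U_X$ is an
automorphism (a Peirce reflection).

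\item[(A3)] Any three nonzero orthogonal idempotents are conjugate under
$\Aut(\cA)$ to $E_1,E_2,E_3$. Any idempotent other than $0$ and $1$ is conjugate
to $E_1$, in which case it is \emph{primitive}, or to $1-E_1$.

\item[(A4)] For a primitive idempotent $E$, put $\wt E=1-E$ and
\[
\cV=\{X\mid EX=0,\ T(X)=0\},\qquad \cW=\{X\mid EX=\tfrac12X\}.
\]
(For $E=E_1$, these are $\FF(E_2-E_3)\oplus\cP_1$ and $\cP_2\oplus\cP_3$.) The
sum $\cA=\FF E\oplus\FF\wt E\oplus\cV\oplus\cW$ is orthogonal for the trace
form, $\dim\cV=9$ and $\dim\cW=16$. We have $\cV\cW\subset\cW$ and
$\cW\cW\subset\FF E\oplus\FF\wt E\oplus\cV$. For $u,v\in\cV$ and $w\in\cW$,
\[
uv=(u|v)\wt E,\qquad u(vw)+v(uw)=(uv)w,
\]
where $(u|v)=\frac12T(uv)$.

\item[(A5)] (First Tits construction.) $\cA$ can be identified with
$M_3(\FF)^3$ so that $1=(I,0,0)$ and
$N(a,b,c)=\det a+\det b+\det c-\tr(abc)$. A linear bijection preserving $1$
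and $N$ is an automorphism.
\end{enumerate}

We will also use two facts about a nondegenerate quadratic space over $\FF$:
its orthogonal group is generated by reflections, and, if its dimension is
$2k+1$, the simple modules over its Clifford algebra have dimension $2^k$
\cite[Chapters I, V]{Lam}.

\begin{lemma}\label{le:homogeneous}
Let $X_1,\ldots,X_{27}$ be a homogeneous basis for a $G$-grading on $\cA$, with
$\deg X_i=g_i$, and let $X=\sum\xi_iX_i$ be the generic element. If $\xi_i$
occurs in $T(X)$, then $g_i=e$. If $\xi_i\xi_j\xi_k$ occurs in $N(X)$, then
$g_ig_jg_k=e$. In particular, the trace form puts $\cA_g$ in duality with
$\cA_{g^{-1}}$, and $T(\cA_g\cA_h)=0$ for $gh\ne e$.
\end{lemma}

\begin{proof}
Grade $R=\FF[\xi_1,\ldots,\xi_{27}]$ by $\deg\xi_i=g_i^{-1}$. Then $X$ has degree
$e$ in $\cA\otimes R$. For $g\ne e$, the component of degree $g$ of
\eqref{eq:cubic} reads
\[
T(X)_gX^2-S(X)_gX+N(X)_g1=0.
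\]
The elements $1,X,X^2$ are linearly independent over the domain $R$, since they
are independent at the point $X=E_1-E_2$. Hence $T(X)_g=N(X)_g=0$.
\end{proof}

\begin{corollary}\label{co:dichotomy}
For any grading on $\cA$, either $\cA_e$ contains a primitive idempotent of
$\cA$, or $\chr\FF\ne3$ and $\cA_e=\FF1$.
\end{corollary}

\begin{proof}
If $\cA_e$ contains no primitive idempotent, then by (A3) its only idempotents
are $0$ and $1$. So every $X\in\cA_e$ is the sum of a scalar $\lambda1$ and a
nilpotent element, and $T(X)=3\lambda$. The trace form is nondegenerate on
$\cA_e$, so $3\ne0$. It is then also nondegenerate on $\cA_e\cap\ker T$. But the
elements $X$ of this subspace are nilpotent and so satisfy $T(X^2)=0$. Hence the
subspace is zero.
\end{proof}

\section{Construction of the fine gradings}\label{se:construction}

\subsection{Adapted bases}

Fix a primitive idempotent $E$. For $v\in\cV$, let $\hat v$ be the operator
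$w\mapsto2vw$ on $\cW$. It is self-adjoint for the trace form, and (A4) gives
the Clifford relations
\[
\hat u\hat v+\hat v\hat u=2(u|v).
\]
A basis $x_1,y_1,\ldots,x_r,y_r$, $z_d$ $(d\in D)$ of $\cV$, where $D$ is an index
set of size $9-2r$, will be called \emph{adapted} if $(x_i|y_i)=\frac12$,
$(z_d|z_d)=1$, and all other scalar products of basis vectors vanish.

\begin{lemma}\label{le:conjugate}
Let $B$ and $B'$ be adapted bases, with the same index sets, for primitive
idempotents $E$ and $E'$. Then some automorphism of $\cA$ takes $E$ to $E'$ and
$B$ to $B'$ or to $-B'$.
\end{lemma}

\begin{proof}
By (A3) we may assume $E=E'$. If $v\in\cV$ and $(v|v)=1$, then $(E+v)^2=1$, so
$U_{E+v}$ is an automorphism. It fixes $E$ and acts on $\cV$ by
$u\mapsto2(u|v)v-u$, the negative of the reflection in $v$. Hence every isometry
of $\cV$ is, up to sign, the restriction of an automorphism fixing $E$.
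\end{proof}

Fix an adapted basis. The operators $\hat x_i\hat y_i$ and $\hat y_i\hat x_i$ are
complementary projections onto $\ker\hat x_i$ and $\ker\hat y_i$, and they
commute with $\hat v$ for every basis vector $v\ne x_i,y_i$. Therefore $\cW$ is
the direct sum of the subspaces
\[
\cW(J)=\bigcap_{i\notin J}\ker\hat x_i\ \cap\ \bigcap_{i\in J}\ker\hat y_i,
\qquad J\subset\{1,\ldots,r\},
\]
which are invariant under all $\hat z_d$. For $i\notin J$, the operators
$\hat y_i$ and $\hat x_i$ are inverse bijections between $\cW(J)$ and
$\cW(J\cup\{i\})$, so
\[
\dim\cW(J)=2^{4-r}.
\]
The subspace $\ker\hat x_i$ is the image of a self-adjoint operator of square
zero, so it is totally isotropic, and likewise for $\ker\hat y_i$. Hence
$\cW(J)$ is orthogonal to $\cW(J')$ unless $J'$ is the complement $J^c$ of $J$.

Suppose now that $D$ is a subset of an elementary $2$-group $H$. For a character
$\chi$ of $H$, put
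\[
D_\chi=\{d\in D\mid\chi(d)=-1\},\qquad c_\chi=\prod_{d\in D_\chi}\hat z_d,
\]
with the factors in a fixed order. If $|D_\chi|$ is even, then $c_\chi$ commutes
with all $\hat x_i$ and $\hat y_i$, and
\begin{equation}\label{eq:commutation}
c_\chi\hat z_d=\chi(d)\,\hat z_dc_\chi\qquad(d\in D).
\end{equation}

\subsection{The gradings by $\ZZ^4$, $\ZZ_2^5$ and $\ZZ\times\ZZ_2^3$}

Let $(r,H,D)$ be given by one of the following rows, where $K$ is a subgroup of
index $2$ in $H$. The last two columns will be explained below.
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccc|cc}
j&r&H&D&U&\text{type}\\ \hline
1&4&\{e\}&\{e\}&\ZZ^4&(24,0,1)\\
2&0&\ZZ_2^4&\{e\}\cup(H\setminus K)&\ZZ_2^5&(24,0,1)\\
3&1&\ZZ_2^3&H\setminus\{e\}&\ZZ\times\ZZ_2^3&(25,1)
\end{array}
\end{equation}
In each row, $D$ generates $H$ and $|H|=2^{4-r}$. Each $D_\chi$ is empty or a
coset of a subgroup of order $4$ or $8$, so its size is divisible by $4$ and the
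product of its elements is $e$. By the first property, $c_\chi$ is unchanged
when its factors are reversed, so it is self-adjoint and $c_\chi^2=1$. By the
second and \eqref{eq:commutation}, the operators $c_\chi$ commute with one
another.

Fix a basis $\chi_1,\ldots,\chi_{4-r}$ of the character group of $H$. Then
$\cW(J)$ is the direct sum of the common eigenspaces
\[
\cW(J,h)=\{w\in\cW(J)\mid c_{\chi_k}w=\chi_k(h)w\text{ for all }k\},\qquad h\in H.
\]
For $d\in D$ and $i\notin J$ we have
\begin{equation}\label{eq:shifts}
\begin{gathered}
\hat z_d\cW(J,h)=\cW(J,hd),\\
\hat y_i\cW(J,h)=\cW(J\cup\{i\},h),\qquad
\hat x_i\cW(J\cup\{i\},h)=\cW(J,h).
\end{gathered}
\end{equation}
These sixteen subspaces thus have equal dimensions, so they are lines. The
trace form pairs $\cW(J,h)$ with $\cW(J^c,h)$ and with no other line.

Let $U$ be the abelian group obtained from $H$ by adjoining generators
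$a_1,\ldots,a_r,s$ subject to the single relation $s^2=a_1\cdots a_r$. This is
the group shown in \eqref{eq:table}. Assign degrees in $U$ as follows:
\begin{equation}\label{eq:degrees}
\begin{gathered}
\deg E=\deg\wt E=e,\quad \deg x_i=a_i,\quad\deg y_i=a_i^{-1},\quad\deg z_d=d,\\
\deg\cW(J,h)=sh\prod_{i\in J}a_i^{-1}.
\end{gathered}
\end{equation}

\begin{proposition}\label{pr:models}
For $j=1,2,3$, the degrees \eqref{eq:degrees} define a grading $\Gamma^j$ on
$\cA$. Up to isomorphism, it does not depend on $E$ or on the adapted basis.
Moreover:
\begin{enumerate}
\item[1)] Any grading for which the lines $\cW(J,h)$ and the vectors $x_i$, $y_i$,
$z_d$ $(d\ne e)$ are homogeneous is induced from $\Gamma^j$.
\item[2)] $\Gamma^j$ is fine, with universal group and type as in
\eqref{eq:table}.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $s^2=a_1\cdots a_r$, the trace form pairs only elements of inverse degrees.
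As it is nondegenerate, we obtain a grading provided that $T((XY)Z)\ne0$ implies
$\deg X\deg Y\deg Z=e$, for $X,Y,Z$ taken from the $27$ lines in
\eqref{eq:degrees}. This is clear if one of them is a multiple of $E$ or $\wt E$,
because multiplication by these idempotents preserves each line. Otherwise (A4)
shows that one of them is in $\cV$ and two are in $\cW$, and \eqref{eq:shifts}
applies. Replacing the adapted basis by its negative changes neither $\cW(J)$ nor
$c_\chi$, so the independence of the choices follows from
Lemma~\ref{le:conjugate}.

1) Denote by $\delta$ the degree in such a $G$-grading. The idempotent $\wt E$
equals $2x_1y_1$, or $z_d^2$ with $d\ne e$, so $\wt E$ and $E$ are homogeneous of
degree $e$. By Lemma~\ref{le:homogeneous}, $\cV$ is a graded subspace. If $e\in D$,
then $z_e$ is homogeneous too, as it spans the orthogonal complement in $\cV$ of
the other basis vectors. Put
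\[
\alpha(a_i)=\delta(x_i),\qquad\alpha(s)=\delta(\cW(\emptyset,e)),\qquad
\alpha(h)=\delta(\cW(\emptyset,h))\,\alpha(s)^{-1}\quad(h\in H).
\]
By \eqref{eq:shifts}, $\alpha(hd)=\alpha(h)\delta(z_d)$. Hence
$\alpha(d)=\delta(z_d)$ and, since $D$ generates $H$, the map $\alpha$ is a
homomorphism on $H$. Also $\delta(y_i)=\alpha(a_i)^{-1}$, so
$\delta(\cW(J,h))=\alpha(s)\alpha(h)\prod_{i\in J}\alpha(a_i)^{-1}$. Finally, the
trace form pairs $\cW(\emptyset,e)$ with $\cW(\{1,\ldots,r\},e)$, which gives
$\alpha(s)^2=\alpha(a_1)\cdots\alpha(a_r)$. Thus $\alpha$ extends to a homomorphism
$U\to G$ that induces the given grading.

2) The subgroup generated by $H$ and the $a_i$ is $H\times\ZZ^r$, and it does not
contain $s$. So the degrees \eqref{eq:degrees} are distinct, except that $E$,
$\wt E$ and, when present, $z_e$ all have degree $e$. This gives the type, and it
shows that 1) applies to every refinement of $\Gamma^j$. Hence $\Gamma^j$ is fine.
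The support generates $U$, and 1) applies to every coarsening as well, so $U$ is
the universal group.
\end{proof}

The grading $\Gamma^1$ is the \emph{Cartan grading}.

\subsection{The grading by $\ZZ_3^3$}

Let $\chr\FF\neq3$ and let $\omega$ be a primitive cube root of $1$. Let
$p=\mathrm{diag}(1,\omega,\omega^2)$ and let $q$ be the matrix of a cyclic
permutation, so $p$ and $q$ commute up to a scalar. In the model (A5), consider
simultaneous conjugation by $p$, simultaneous conjugation by $q$, and the map
$(a,b,c)\mapsto(a,\omega b,\omega^2c)$. These are commuting automorphisms of order
$3$. Their common eigenspaces are the $27$ lines spanned by a matrix $p^kq^l$
placed in one of the three slots. We obtain a $\ZZ_3^3$-grading $\Gamma^4$ of type
$(27)$, which is necessarily fine.

\section{Classification of gradings on the Albert algebra}\label{se:classification}

\begin{theorem}\label{th:main}
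Let $\cA$ be the Albert algebra over an algebraically closed field $\FF$ with
$\chr\FF\ne2$. Every fine abelian group grading on $\cA$ is equivalent to exactly
one of the following fine gradings:
\begin{itemize}
\item $\Gamma^1$, with universal group $\ZZ^4$ and type $(24,0,1)$;
\item $\Gamma^2$, with universal group $\ZZ_2^5$ and type $(24,0,1)$;
\item $\Gamma^3$, with universal group $\ZZ\times\ZZ_2^3$ and type $(25,1)$;
\item $\Gamma^4$, with universal group $\ZZ_3^3$ and type $(27)$, only if
$\chr\FF\ne3$.
\end{itemize}
Every abelian group grading on $\cA$ is isomorphic to a grading induced from one
of these.
\end{theorem}

We treat in turn the two cases of Corollary~\ref{co:dichotomy}.

\subsection{A primitive idempotent of degree $e$}

Let $\Gamma$ be a $G$-grading and let $E\in\cA_e$ be a primitive idempotent. By
Lemma~\ref{le:homogeneous}, the subspaces $\cV$ and $\cW$ are graded, and $\cV_g$
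is in duality with $\cV_{g^{-1}}$. If $g^2\neq e$, dual bases split
$\cV_g\oplus\cV_{g^{-1}}$ into homogeneous hyperbolic pairs. If $g^2=e$, then
$\cV_g$ is an orthogonal sum of hyperbolic planes and at most one line. So $\cV$
has a homogeneous adapted basis with
\begin{equation}\label{eq:D}
D=\{g\in G\mid g^2=e,\ \dim\cV_g\text{ is odd}\},\qquad\deg z_d=d.
\end{equation}

\begin{proposition}\label{pr:idempotent}
Take any homogeneous adapted basis satisfying \eqref{eq:D}, and let $H$ be the
subgroup generated by $D$. Then $(r,H,D)$ is as in one of the rows $j$ of
\eqref{eq:table}, and $\Gamma$ is induced from the grading $\Gamma^j$ attached to
this basis.
\end{proposition}

\begin{proof}
The subspaces $\cW(J)$ are graded, being intersections of kernels of homogeneous
operators. Each $\hat z_d$ is a bijection of degree $d$ on $\cW(\emptyset)$, so the
function $g\mapsto\dim\cW(\emptyset)_g$ is constant on the cosets of $H$. Hence
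$|H|$ divides $2^{4-r}$, and
\[
9-2r=|D|\le|H|\le2^{4-r}.
\]
This excludes $r=2$ and $r=3$. For $r=4,1,0$ it forces $|H|=2^{4-r}$, so the
support of $\cW(\emptyset)$ is a single coset $gH$.

By its dimension, $\cW(\emptyset)$ is a simple module over the Clifford algebra
of the span of the $z_d$. By Schur's lemma, an operator on it that commutes with
all $\hat z_d$ is scalar. Since $|D|$ is odd, this applies to the invertible
operator $\prod_{d\in D}\hat z_d$, which therefore has degree $e$:
\begin{equation}\label{eq:product}
\prod_{d\in D}d=e.
\end{equation}
If $r=4$, then $D=H=\{e\}$. If $r=1$, then $D$ omits one element of
$H\cong\ZZ_2^3$. The product of all elements of $H$ is $e$, so the omitted element
is $e$.

Let $r=0$, so that $H\cong\ZZ_2^4$ and $\cW(\emptyset)=\cW$. Let $\chi,\psi$ be
characters of $H$. Applying $\chi$ to \eqref{eq:product} shows that $|D_\chi|$ is
even, so \eqref{eq:commutation} holds. The operator acting on $\cW_{gh}$ as
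$\chi(h)$, for $h\in H$, satisfies the same relations with the $\hat z_d$. By
Schur's lemma it is proportional to $c_\chi$. Hence $c_\chi$ has degree $e$, that
is, $\prod_{d\in D_\chi}d=e$. Applying $\psi$, we find that $|D_\chi\cap D_\psi|$ is
even.

Let $D'$ be obtained from $D$ by removing $e$ if $e\in D$, and adding it
otherwise. Then $|D'|$ is $8$ or $10$. Since $D'$, $D_\chi$, $D_\psi$ and
$D_\chi\cap D_\psi$ have even sizes, every fiber of
$(\chi,\psi)\colon H\to\{\pm1\}^2$ contains an even number of points of $D'$. For
distinct $a,b,c\in D'$, the set $\{a,b,c,abc\}$ is a coset of a subgroup of index
$4$, so it is such a fiber. Thus $abc\in D'$, which means that $D'$ is a coset of a
subgroup $K$. Its size is then $8$, so $e\in D$ and
$D=\{e\}\cup(H\setminus K)$.

We are now in one of the rows of \eqref{eq:table}. In each of them, $c_\chi$ has
degree $\prod_{d\in D_\chi}d=e$ for $\Gamma$. Therefore the lines $\cW(J,h)$ are
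homogeneous, and Proposition~\ref{pr:models} applies.
\end{proof}

\subsection{Identity component $\FF1$}

By Corollary~\ref{co:dichotomy}, this case requires $\chr\FF\ne3$. The following
lemma and the idea of its proof are from \cite[\S7.3]{EK}.

\begin{lemma}\label{le:support}
If $\cA_e=\FF1$, then the support is a subgroup isomorphic to $\ZZ_3^3$, all
nonzero components are lines, and every nonzero homogeneous element has nonzero
norm.
\end{lemma}

\begin{proof}
For $T(Z)=0$, equation \eqref{eq:cubic} and its trace give
$Z^3=\frac12T(Z^2)Z+\frac13T(Z^3)1$. Let $0\ne X\in\cA_g$ with $g\ne e$. Choose
$Y\in\cA_{g^{-1}}$ with $T(XY)=3$, so that $XY=1$. The elements $X$, $Y$ and $X^2Y$
have trace zero. Putting $Z=X+\xi Y$ and comparing the coefficients of $\xi$, we
get $X^2Y+2X=3X+\frac12T(X^2)Y$, that is,
\[
X^2Y=X+\tfrac12T(X^2)Y.
\]
If $g^2=e$, the trace form is nondegenerate on $\cA_g$ and we can choose $X=Y$.
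The equation then reads $X=X+\frac32X$, which is false. So $g^2\ne e$, whence
$T(X^2)=0$ and $X^2Y=X$. By (A2), $N(X)\ne0$ and $U_X$ is bijective. The first
fact gives $g^3=e$ by Lemma~\ref{le:homogeneous}. The second gives
$U_X\cA_h=\cA_{g^{-1}h}$ for all $h$. So the support is a subgroup of exponent
$3$, and its components all have the dimension of $\cA_e$. Its order is therefore
$27$.
\end{proof}

\begin{proposition}\label{pr:unique}
Any two gradings on $\cA$ with identity component $\FF1$ are equivalent.
\end{proposition}

\begin{proof}
Let $\Gamma$ be such a grading, and identify its support with
$\ZZ_3^2\times\ZZ_3$. Let $\wb\Gamma$ be the induced $\ZZ_3^2$-grading, and let
$\varphi$ be the automorphism defined by a nontrivial character of the last
factor. The components of $\Gamma$ are the intersections of the components of
$\wb\Gamma$ with the eigenspaces of $\varphi$. We show that first $\wb\Gamma$, and
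then $\varphi$, is unique up to conjugation.

By Lemma~\ref{le:support} and \eqref{eq:cubic}, the identity component of
$\wb\Gamma$ is $\FF1\oplus\FF X\oplus\FF X^2$, with $X^3=1$ and
$\varphi(X)=\omega X$. So it is spanned by three orthogonal idempotents, which
$\varphi$ permutes cyclically. By (A3) we may take them to be $E_1,E_2,E_3$. The
spaces $\cP_i$ are then graded for $\wb\Gamma$ and are permuted cyclically by
$\varphi$. Hence each of the eight remaining components of $\wb\Gamma$, having
dimension $3$, is the sum of three lines, one in each $\cP_i$.

Take $E=E_1$. Every element of $\ZZ_3^2$ occurs exactly once as a degree in
$\cV=\FF(E_2-E_3)\oplus\cP_1$. Fix representatives $b_1,\ldots,b_4$ of the four
pairs of mutually inverse nontrivial elements of $\ZZ_3^2$, and choose a
homogeneous adapted basis with $\deg x_i=b_i$ and $z_e=E_2-E_3$. By
Proposition~\ref{pr:idempotent}, $\wb\Gamma$ is induced from the corresponding
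Cartan grading $\Gamma^1$ by a homomorphism $U\to\ZZ_3^2$ with $a_i\mapsto b_i$.
There is only one such homomorphism, because $s^2=a_1a_2a_3a_4$ and $\ZZ_3^2$ has
odd order. So, by Proposition~\ref{pr:models}, $\wb\Gamma$ is unique up to
isomorphism.

The identity component of $\Gamma^1$ is spanned by $E_1,E_2,E_3$. Thus the
$\cP_i$, as well as the components of $\wb\Gamma$, are graded for $\Gamma^1$, and
the $24$ lines found above are the other components of $\Gamma^1$. In particular,
$\varphi$ permutes the components $\cA_\lambda$ of $\Gamma^1$. Write $U\cong\ZZ^4$
additively, and let $\theta$ be its automorphism with
$\varphi(\cA_\lambda)=\cA_{\theta\lambda}$. Then $\theta^3=1$.

We claim that $1-\theta$ is injective. Let $0\ne Y\in\cA_\lambda$ with
$\lambda\ne0$. The element $Y+\varphi(Y)+\varphi^2(Y)$ is nonzero, lies in a
component of $\wb\Gamma$ and is fixed by $\varphi$. So it is homogeneous for
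$\Gamma$, and its norm is nonzero. By Lemma~\ref{le:homogeneous} for $\Gamma^1$,
some sum of three terms taken from $\lambda,\theta\lambda,\theta^2\lambda$, with
repetitions allowed, is zero. Applying $1+\theta+\theta^2$ gives
$3(1+\theta+\theta^2)\lambda=0$. Since $U$ is torsion-free and generated by such
$\lambda$, we have $1+\theta+\theta^2=0$. An element fixed by $\theta$ is then
killed by $3$, and the claim follows.

Now let $\Gamma'$ be a second grading with identity component $\FF1$, and define
$\wb{\Gamma'}$ and $\varphi'$ in the same way. After applying an automorphism, we
may assume $\wb{\Gamma'}=\wb\Gamma$. Replacing $\varphi'$ by its inverse if
necessary, we may assume that $\varphi$ and $\varphi'$ permute the $E_i$ in the
same way. Then $\varphi^{-1}\varphi'$ fixes the $E_i$ and preserves each of the
$24$ lines, so $\varphi'=\varphi t_\mu$ for a character $\mu$ of $U$. As
$1-\theta$ is injective and $\FF^\times$ is divisible, $\mu=\nu\circ(1-\theta)$ for
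some character $\nu$ of $U$. On $\cA_\lambda$ we have
\[
t_\nu^{-1}\varphi\,t_\nu=\nu(\lambda-\theta\lambda)\varphi
=\mu(\lambda)\varphi=\varphi'.
\]
Since $t_\nu$ preserves the components of $\wb\Gamma$, it carries the components
of $\Gamma'$ onto those of $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The gradings $\Gamma^j$ were shown to be fine in Section~\ref{se:construction},
where their types and the first three universal groups were also found.
Lemma~\ref{le:support}, applied to $\Gamma^4$ realized over its universal group,
shows that this group is $\ZZ_3^3$. The four universal groups are different, so
the gradings are pairwise inequivalent. By Corollary~\ref{co:dichotomy} and
Propositions~\ref{pr:idempotent} and~\ref{pr:unique}, every grading is isomorphic
to one induced from some $\Gamma^j$, with $j\neq4$ in characteristic $3$. If the
grading is fine, it is therefore equivalent to $\Gamma^j$.
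\end{proof}

\begin{remark}
The gradings $\Gamma^j$ agree, up to equivalence, with the models written in
octonion coordinates in \cite[\S6]{EK}. In the first three models $E_1$ has degree
$e$, and the degrees defined there on $\FF(E_2-E_3)\oplus\cP_1$ give $|D|=1,9,7$
in \eqref{eq:D}. By Proposition~\ref{pr:idempotent}, these models are coarsenings
of $\Gamma^1,\Gamma^2,\Gamma^3$, respectively. They have $25$, $25$ and $26$
components, so the coarsenings are not proper. The fourth model has identity
component $\FF1$, and Proposition~\ref{pr:unique} applies.
\end{remark}

\begin{remark}
The automorphism group schemes of $\cA$ and $\Der(\cA)$ are isomorphic
\cite[Corollary 8.3]{EK}, so Theorem~\ref{th:main} also gives the fine gradings on
the simple Lie algebra of type $F_4$. That transfer, and the finer classification
of $G$-gradings up to isomorphism in \cite{EK}, are separate steps which are
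neither used nor reproved here.
\end{remark}

\end{document}
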